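\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}}%
  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\ca}{{\mathfrak a}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\ch}{{\mathfrak h}}
\newcommand{\cs}{{\mathfrak s}}
\newcommand{\cz}{{\mathfrak z}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Ad}{Ad}
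\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erk}{rk}
\DeclareMathOperator{\der}{der}

\begin{document}
\begin{center}
{\Large\bf Elementary {\boldmath$p$}-adic Lie groups have\\[2mm]
construction rank at most three}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Gl\"ockner proved that elementary $p$-adic Lie groups have finite
construction rank, as a consequence of a structure theorem for arbitrary
$p$-adic Lie groups. We give a short direct proof which uses only linear
algebra and textbook Lie theory. It shows that the rank is at most~$3$,
and this bound is attained. We also reprove the structure theorem,
without the scale function or the theory of algebraic groups.
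\end{abstract}
{\bf Classification:} primary 22E20; secondary 22D05, 22E35\\[3mm]
{\bf Key words:} $p$-adic Lie group, elementary group, construction rank,
adjoint representation, invariant lattice, subnormal series

\section{Introduction and statement of main results}

Wesolek's \emph{elementary} groups~\cite{We1} are the totally
disconnected, locally compact, second countable groups that can be
assembled from discrete and pro-finite pieces. They play the role of a
radical in $p$-adic Lie theory: modulo an elementary closed normal
subgroup, a $\sigma$-compact $p$-adic Lie group is virtually a finite
product of topologically simple groups~\cite{We2}. The number of steps
needed to assemble an elementary group is measured as follows
\cite[3.1]{We1}.

\begin{defn}\label{defrank}
The class $\cE_0$ consists of the countable discrete groups and the
metrizable pro-finite groups. A totally disconnected, locally compact,
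second countable group $G$ belongs to $\cE_{\mu+1}$ if it is the union of
an ascending sequence of open subgroups in $\cE_\mu$, or if $G/N\in\cE_0$
for some closed normal subgroup $N\in\cE_\mu$. At limit ordinals one takes
unions. The group $G$ is \emph{elementary} if it lies in some
$\cE_\lambda$, and the least such $\lambda$ is its \emph{construction
rank} $\erk(G)$.
\end{defn}

Gl\"ockner showed that $\erk(G)$ is finite for every elementary $p$-adic
Lie group~$G$ \cite[Theorem~1.6]{Glo}. Our purpose is to give a simpler
proof. It yields the following stronger statement.

\begin{thm}\label{main}
Every elementary $p$-adic Lie group has construction rank at most~$3$.
More precisely, the following are equivalent for a $\sigma$-compact
$p$-adic Lie group $G$ with Lie algebra $\cg$:
\begin{itemize}
\item[\rm(a)] $G$ is elementary;
\item[\rm(b)] the image of $G$ in $\Aut(\cg/\rad(\cg))$ is bounded;
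\item[\rm(c)] $G$ has an open normal subgroup $N$ such that every
compactly generated open subgroup of $N$ has a compact open normal
subgroup;
\item[\rm(d)] $G\in\cE_3$.
\end{itemize}
\end{thm}

Rank $3$ already occurs in dimension one (Remark~\ref{sharp}).

Two proofs of finiteness are given in~\cite{Glo}. The first adds up ranks
along the series of Theorem~\ref{structure} below, and its bound depends
on the length of that series. The second, suggested by the referee
of~\cite{Glo}, uses a characteristic series and gives the bound $2\ell+4$,
where $\ell$ is the derived length of a soluble subquotient
\cite[Theorem~1.11]{Glo}. It also gives the equivalence of (a) and~(b).
Both proofs use radicals of linear groups, and both produce a compactly
generated, topologically simple subquotient whenever (b) fails. The
latter step \cite[Proposition~3.4]{Glo} relies on the scale function,
contraction groups, the identification of simple linear $p$-adic Lie
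groups with algebraic groups~\cite{Clu}, and compact generation of these
algebraic groups. Results from \cite{We1} then show that an elementary
group has no such subquotient.

We do not construct any subquotient. Condition (b) is simply preserved by
each of the operations in Definition~\ref{defrank}, and it leads to (c)
by taking the normal closure of a small identity neighbourhood. None of
the tools just listed is needed, and no ranks have to be added up. To our
knowledge, the implication from (a) to (c) and the uniform bound are new.

So that the other main result of \cite{Glo} is covered as well, we give
an elementary proof of it in Section~\ref{secstructure}. That section is
not needed for Theorem~\ref{main}. The terminology is Gl\"ockner's.

\begin{defn}
A topological group is \emph{nearly simple} if its non-discrete closed
subnormal subgroups are all open. A nearly simple $p$-adic Lie group is
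\emph{extraordinary} if its adjoint representation is trivial and none of
its open subnormal subgroups has a discrete commutator group.
\end{defn}

Caprace, Minasyan and Osin~\cite{CMO} have shown that extraordinary
groups exist in every positive dimension.

\begin{thm}[{\cite[Theorem~1.5]{Glo}}]\label{structure}
Any $p$-adic Lie group $G$ has closed subgroups
$G=G_0\rhd G_1\rhd\cdots\rhd G_n=\{1\}$ such that each
$Q_j:=G_{j-1}/G_j$ is of exactly one of these types:
\begin{itemize}
\item[\rm(a)] discrete;
\item[\rm(b)] isomorphic to $\Z_p$;
\item[\rm(c)] extraordinary;
\item[\rm(d)] isomorphic to a compact open subgroup of $\Aut(\cs)$,
with $\cs$ a simple $p$-adic Lie algebra;
\item[\rm(e)] non-discrete, compactly generated, topologically simple,
and isomorphic to an open subgroup of $\Aut(\cs)$, with $\cs$ a simple
$p$-adic Lie algebra.
\end{itemize}
If $G$ is $\sigma$-compact, then it is elementary precisely when
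type~{\rm(e)} does not occur.
\end{thm}

\begin{rem}
Several ingredients are known, and are proved here to keep the text
self-contained. Lemma~\ref{trace} is Burnside's trace argument; see
\cite[Corollary~1.3]{Bas} and \cite[Lemma~4.5]{BQ}. It is also used
in~\cite{Glo}. Proposition~\ref{prop3} is an easy form of the theorem of
Gl\"ockner--Willis~\cite{GW} and Parreau~\cite{Par} on compactly generated
uniscalar groups. Induction on the construction rank is a basic method
of~\cite{We1}, and the group $N$ in Theorem~\ref{main}\,(c) is handled as
$\ker\Ad$ is in \cite[Theorem~1.11\,(a)]{Glo}. The sources of
Section~\ref{secstructure} are named there.
\end{rem}

\section{Notation and basic facts}

Vector spaces and Lie algebras are finite-dimensional over $\Q_p$, and
representations are continuous. A \emph{lattice} in a vector space $V$ is
a bounded $\Z_p$-submodule which spans~$V$; equivalently, it is the
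$\Z_p$-span of a basis. A subgroup of $\GL(V)$ is bounded in $\End(V)$ if
and only if it preserves a lattice, if and only if it is relatively
compact in $\GL(V)$. Its elements then have traces in~$\Z_p$. A group
\emph{acts boundedly} on $V$ if its image in $\GL(V)$ is bounded.

Let $G$ be a $p$-adic Lie group, acting on its Lie algebra $\cg=L(G)$
by~$\Ad$. We use the following standard facts.

\begin{numba}\label{lie}
(See \cite[Chapter~III]{Bou}.) Closed subgroups and Hausdorff quotients
of $G$ are Lie groups. A continuous homomorphism $f$ of Lie groups is
analytic, satisfies $L(\ker f)=\ker L(f)$, and is open if $L(f)$ is onto.
If $N\lhd G$ is closed, then $L(N)$ is a $G$-invariant ideal, and $N$ acts
trivially on $\cg/L(N)=L(G/N)$. If $\rho\colon G\to\GL(V)$ is a
representation, then $L(\rho)\colon\cg\to\End(V)$ is equivariant for the
conjugation action on $\End(V)$. Differentiating at~$1$ shows that
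$L(\rho)(\cg)$ lies in the linear span of $\rho(U)$, for every open
subgroup $U$ of~$G$.
\end{numba}

\begin{numba}\label{exp}
(See \cite[Chapter~III, \S4 and \S7]{Bou} and \cite[Lemma~4.2]{BQ}.)
There is an exponential map $\exp$, which is a homeomorphism from a
lattice in $\cg$ onto a compact open subgroup of~$G$, with $\exp(0)=1$.
Given a representation $\rho$ and a compact set $C\sub G$, all
sufficiently small $x\in\cg$ satisfy
\[
\rho(\exp x)=e^{L(\rho)x}\qquad\mbox{and}\qquad
g\exp(x)g^{-1}=\exp(\Ad_gx)\quad\mbox{for all $g\in C$.}
\]
\end{numba}

\begin{numba}\label{ss}
(See \cite[Chapter~I, \S6]{Bou}.) A semisimple Lie algebra $\cs$ is the
direct sum of its finitely many simple ideals. Each ideal $\ca$ is
semisimple, and $\cs=\ca\oplus\cc(\ca)$, where $\cc(\ca)$ denotes the
centralizer. The map $\ad\colon\cs\to\der(\cs)=L(\Aut(\cs))$ is an
$\Aut(\cs)$-equivariant isomorphism.
\end{numba}

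\begin{numba}\label{red}
(See \cite[Chapter~I, \S6, no.\,5, Theorem~4]{Bou}.) Let
$\ch\sub\End(V)$ be a Lie subalgebra with centre~$\cz$, such that $V$ is a
semisimple $\ch$-module. Then $\ch=\cz\oplus[\ch,\ch]$, the Lie algebra
$[\ch,\ch]$ is semisimple, and $\cz$ consists of semisimple endomorphisms.
\end{numba}

\begin{la}\label{trace}
Let $\Gamma\leq\GL(V)$. If $V$ is a semisimple $\Gamma$-module and
$\tr(\Gamma)\sub\Z_p$, then $\Gamma$ is bounded.
\end{la}
\begin{proof}
Let $\gamma_1,\ldots,\gamma_r\in\Gamma$ be a basis of the algebra $A$
spanned by~$\Gamma$. The linear map $A\to\Q_p^r$,
$a\mapsto(\tr(a\gamma_i))_i$ takes $\Gamma$ into $\Z_p^r$, so it suffices
to show that it is injective. Let $a$ be in its kernel. For $b\in A$, all
positive powers of $ba$ have trace~$0$, so $ba$ is nilpotent. If $av\neq0$
for a vector $v$ in a simple submodule, then $bav=v$ for some $b\in A$,
which is impossible. Hence $a=0$.
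\end{proof}

\section{Bounded actions of $p$-adic Lie groups}

Theorem~\ref{main} follows from three propositions. In each of them, $G$
is a $p$-adic Lie group with Lie algebra~$\cg$.

\begin{prop}\label{prop1}
If $G$ is elementary, then it acts boundedly on $\cg/\rad(\cg)$.
\end{prop}

\begin{prop}\label{prop2}
If $G$ acts boundedly on $\cg/\rad(\cg)$ and $\rho\colon G\to\GL(V)$ is an
irreducible representation, then some open normal subgroup of $G$ acts
boundedly on~$V$.
\end{prop}

\begin{prop}\label{prop3}
Let $\{0\}=V_0\sub\cdots\sub V_m=\cg$ be $G$-invariant subspaces. If $G$
is compactly generated and acts boundedly on each $V_i/V_{i-1}$, then $G$
has a compact open normal subgroup.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop1}]
Put $\cs:=\cg/\rad(\cg)$ and let $\sigma\colon G\to\Aut(\cs)$ be the
action, so that $L(\sigma)(\cg)=\ad(\cs)$. We use induction on $\erk(G)$.
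If $G$ is compact, so is $\sigma(G)$; if $G$ is discrete, then
$\cs=\{0\}$. Let $\erk(G)>0$.

\emph{Case} 1: \emph{$G$ is a union of open subgroups of smaller rank.}
Each of these acts boundedly on $\cs$, so $\tr\sigma(G)\sub\Z_p$. A
$G$-invariant subspace $\ca\sub\cs$ is an ideal by~\ref{lie}, and thus has
the $G$-invariant complement $\cc(\ca)$. By Lemma~\ref{trace},
$\sigma(G)$ is bounded.

\emph{Case} 2: \emph{$G$ has a closed normal subgroup $N$ of smaller rank
with $G/N$ compact or discrete.} Let $\ca$ be the image of $L(N)$
in~$\cs$. This ideal is semisimple, hence an $N$-equivariant quotient of
$L(N)/\rad(L(N))$. So $N$ acts boundedly on $\ca$ by induction. It acts
trivially on $\cc(\ca)\cong\cs/\ca$, which is a quotient of $\cg/L(N)$.
Thus $\sigma(N)$ is bounded.

If $G/N$ is compact, then $G=CN$ with $C$ compact, and we are done. If
$G/N$ is discrete, let $B$ be the $\Z_p$-span of $\sigma(N)$ in
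$\End(\cs)$. It is bounded and invariant under conjugation by $\sigma(G)$.
As $\ad$ is injective and equivariant,
\[
\Lambda:=\{x\in\cs\colon \ad(x)\in B\}
\]
is a bounded $G$-invariant $\Z_p$-submodule. Since $N$ is open,
$\ad(\cs)\sub\Q_pB$ by~\ref{lie}. Hence $\Lambda$ spans $\cs$, and $G$
preserves a lattice.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop2}]
The group $G$ acts on $\ch:=L(\rho)(\cg)$ by conjugation. The sum of the
simple $\ch$-submodules of $V$ is therefore $G$-invariant, and so
equals~$V$. Thus $\ch=\cz\oplus[\ch,\ch]$ as in~\ref{red}, and both
summands are $G$-invariant. The action on $[\ch,\ch]\cong\ch/\cz$ is
bounded, because this semisimple algebra is an equivariant quotient of
$\cg/\rad(\cg)$. Over an algebraic closure, $\cz$ is simultaneously
diagonalizable. Its finitely many weights separate its points and are
permuted by $G$, so $G$ acts on $\cz$ through a finite group. Hence $G$
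acts boundedly on~$\ch$.

Identify $V$ with $\Q_p^n$. By the preceding, there is a
$0$-neighbourhood $W\sub\cg$ such that
$\rho(g)(L(\rho)x)\rho(g)^{-1}\in p^2M_n(\Z_p)$ for all $g\in G$ and
$x\in W$. After shrinking $W$, the first formula in~\ref{exp} gives
\[
\rho\big(g\exp(x)g^{-1}\big)=e^{\rho(g)(L(\rho)x)\rho(g)^{-1}}\in\GL_n(\Z_p)
\quad\mbox{for all $g\in G$, $x\in W$.}
\]
So $\rho$ maps the normal closure of $\exp(W)$, which is open, into
$\GL_n(\Z_p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop3}]
Let $C=C^{-1}$ be a compact generating set. For each $i$, lift a basis of
an invariant lattice in $V_i/V_{i-1}$ to a set $B_i\sub V_i$. In the basis
$B_1\cup\cdots\cup B_m$, the group $\Ad(G)$ is block upper triangular with
integral diagonal blocks. Replacing each $B_i$ by $p^{ik}B_i$ multiplies
the $(i,j)$-block by $p^{(j-i)k}$. For large $k$, this makes all of the
compact set $\Ad(C)$ integral. So $G$ preserves a lattice $\Lambda\sub\cg$.
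After multiplying $\Lambda$ by a power of $p$, we have
$g\exp(\Lambda)g^{-1}=\exp(\Lambda)$ for all $g\in C$, by~\ref{exp}. The
subgroup generated by $\exp(\Lambda)$ is then open and normal. It is
compact because it lies in the image of~$\exp$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Elementary groups are $\sigma$-compact, so it suffices to prove the
equivalences. Proposition~\ref{prop1} gives (a)$\Rightarrow$(b), and
(d)$\Rightarrow$(a) is trivial.

(b)$\Rightarrow$(c). Take a composition series of the $G$-module~$\cg$.
For each of its factors, Proposition~\ref{prop2} provides an open normal
subgroup acting boundedly on it. Let $N$ be the intersection of these
finitely many subgroups. Then Proposition~\ref{prop3} applies to every
compactly generated open subgroup of~$N$.

(c)$\Rightarrow$(d). Being a $\sigma$-compact Lie group, $G$ is second
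countable. So $N$ is the union of an ascending sequence of compactly
generated open subgroups, and these lie in $\cE_1$ by~(c). Thus
$N\in\cE_2$. As $G/N$ is countable and discrete, $G\in\cE_3$.
\end{proof}

\begin{rem}\label{sharp}
\emph{The bound $3$ is attained.} The group $A=\Q_p\rtimes\Z$ of maps
$t\mapsto p^nt+b$ acts transitively on the countable set $X$ of balls
in~$\Q_p$, and the ball $\Z_p$ has stabilizer~$\Z_p$. Let $D$ be the
discrete free abelian group with basis $(\delta_x)_{x\in X}$. Then
$G:=D\rtimes A$ is a compactly generated, one-dimensional $p$-adic Lie
group, and it is elementary by Theorem~\ref{main}.

Suppose that $\erk(G)\leq2$. Every ascending sequence of open subgroups
with union $G$ reaches $G$, by compact generation. So $G/N\in\cE_0$ for
some closed normal subgroup $N\in\cE_1$. Each open normal subgroup of $G$
contains some $p^n\Z_p$, and hence all of $\Q_p$. As $N$ is an
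intersection of such subgroups, $\Q_p\sub N$. By normality, $N$ contains
the commutators $\delta_{b+x}-\delta_x$ for $b\in\Q_p$ and $x\in X$. Since
$N\in\cE_1$, one of the following holds.
\begin{itemize}
\item[(i)] $N$ is a union of compact subgroups. This is impossible, as
$N\cap D$ is non-trivial, discrete and torsion-free.
\item[(ii)] $N$ has a discrete normal subgroup with pro-finite quotient.
This is impossible, as that subgroup would contain the divisible
group~$\Q_p$.
\item[(iii)] $N$ has a compact open normal subgroup $K$. Then $K\cap D$ is
trivial, so $K$ centralizes $N\cap D$. But for $0\neq b\in K\cap\Q_p$ and
a ball $x$ with $b+x\neq x$, the element $b$ moves
$\delta_{b+x}-\delta_x$.
\end{itemize}
Hence $\erk(G)=3$.
\end{rem}

\section{Proof of Theorem~\ref{structure}}\label{secstructure}

The subquotients of type (e) come from the next proposition. It is
essentially \cite[Proposition~3.4]{Glo}, and goes back to work of Borel
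and Tits (see \cite{BoT} and \cite{Pra}). For topological simplicity we
use contraction groups, much as in~\cite{Glo}. For compact generation we
use a matrix version of the classical big cell, which takes the place of
the theory of algebraic groups.

\begin{prop}\label{simple}
Let $\cs$ be a simple $p$-adic Lie algebra. Every non-compact open
subgroup $G$ of $\Aut(\cs)$ has an open normal subgroup $M$ which is
topologically simple and compactly generated.
\end{prop}
\begin{proof}
If $T$ is an automorphism of a vector space and $w$ a vector, then
\begin{equation}\label{zero}
T^nw\to0\ \mbox{ and }\ \{T^{-n}w\colon n\in\N\}\mbox{ bounded}
\quad\Longrightarrow\quad w=0.
\end{equation}
Indeed, $w=T^n(T^{-n}w)$, and $T^n\to0$ in operator norm on the subspace
$\{v\colon T^nv\to0\}$, which contains each $T^{-n}w$.

For $g\in\Aut(\cs)$, let
$U_g:=\{a\in\Aut(\cs)\colon g^nag^{-n}\to1\}$. The roots of an irreducible
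polynomial over $\Q_p$ all have the same absolute value. So there is a
$g$-invariant decomposition
\begin{equation}\label{blocks}
\cs=E_1\oplus\cdots\oplus E_k
\end{equation}
such that the eigenvalues of $g$ on $E_i$ have absolute value $r_i$, where
$r_1<\cdots<r_k$.

\emph{Step} 1: \emph{Construction of $M$.} Every open subgroup $H$ of
$\Aut(\cs)$ has the following properties.
\begin{itemize}
\item[(i)] \emph{If $g$ normalizes $H$, then $U_g\sub H$.} For if
$a\in U_g$, then $g^nag^{-n}\in H$ for some~$n$.
\item[(ii)] \emph{Each closed normal subgroup $N\neq\{1\}$ of $H$ is
open.} By \ref{lie} and~\ref{ss}, $N$ acts trivially on $\cs/L(N)$. So the
ideal $L(N)$ is non-zero, and equals~$\cs$.
\item[(iii)] \emph{If $H$ is non-compact, then $U_g$ is unbounded for some
$g\in H$.} Here $H$ is closed in $\GL(\cs)$ and thus unbounded. It acts
irreducibly on $\cs$, as invariant subspaces are ideals. By
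Lemma~\ref{trace}, some element of $H$ has an eigenvalue of absolute value
$>1$. Its inverse $g$ satisfies $g^nx\to0$ for some $x\neq0$ in~$\cs$.
Taking $x$ small, we get $1\neq u:=e^{\ad(x)}\in U_g$. The elements
$g^{-n}ug^n$ of $U_g$ form an unbounded set, by (\ref{zero}) applied to
$w=u-1\in\End(\cs)$.
\end{itemize}
Let $\Res(H)$ be the intersection of the open normal subgroups of~$H$. By
(i)--(iii), if $H$ is open and non-compact, then so is $\Res(H)$. Put
$M:=\Res(G)$. Then $\Res(M)$ is open and normal in $G$, whence
$\Res(M)=M$. By~(ii), $M$ is topologically simple.

\emph{Step} 2: \emph{If $f$ is a polynomial on $\End(\cs)$ with
$f(1)\neq0$, then $\{a\in M\colon f(a)\neq0\}$ is dense in~$M$.} Let $P$ be
the space of functions on $M$ which vanish near~$1$ and are given by
polynomials of degree at most $\deg f$. As $\dim P<\infty$, all members of
$P$ vanish on one open subgroup. So the stabilizer of $P$ under left
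translation is open in~$M$. It is normal, because $P$ is invariant under
conjugation, and hence it is all of~$M$. This forces $P=\{0\}$. If $f|_M$
vanished near some point, one of its translates would be a non-zero
member of~$P$.

\emph{Step} 3: \emph{Compact generation.} By (iii), there is $g\in M$ with
$U_g\neq\{1\}$. Let $H$ be generated by $g$ and a compact open subgroup
of~$M$. By~(i), $H$ contains $U_g$ and $U_{g^{-1}}$. We claim that
\begin{equation}\label{conj}
aU_ga^{-1}\sub H\quad\mbox{for all $a\in M$.}
\end{equation}
Then the closed subgroup $H$ contains a non-trivial normal subgroup of
$M$, so $M=H$ is compactly generated.

Write endomorphisms of $\cs$ as block matrices with respect
to~(\ref{blocks}). By Step~2, and since $H$ is closed, it suffices to
prove (\ref{conj}) when the product of the leading principal block minors
of $a$ is non-zero. Gaussian elimination then gives $a=uq$ in $\GL(\cs)$,
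with $u$ block lower unitriangular and $q$ block upper triangular. On the
$(i,j)$-block, the eigenvalues of conjugation by $g$ have absolute value
$r_i/r_j$. The powers of a $p$-adic matrix are bounded if its eigenvalues
have absolute value $\leq1$ (by Cayley--Hamilton), and tend to $0$ if these
absolute values are $<1$. Hence, as $n\to\infty$,
\begin{equation}\label{dyn}
g^{-n}ug^n\to1,\qquad\mbox{while $g^nq^{\pm1}g^{-n}$ stays bounded.}
\end{equation}
Now $\GL(\cs)$ acts linearly on the bilinear maps $\cs\times\cs\to\cs$,
and $\Aut(\cs)$ is the stabilizer of the Lie bracket~$\beta$. As $a$
fixes $\beta$, we may put
\[
w:=u^{-1}.\beta-\beta=q.\beta-\beta.
\]
Since $g$ fixes $\beta$ too, (\ref{dyn}) shows that $g^{-n}.w\to0$ and
that $g^n.w$ stays bounded. So $w=0$ by~(\ref{zero}), which means that
$u,q\in\Aut(\cs)$. By (\ref{dyn}) again, $u\in U_{g^{-1}}\sub H$ and
$qU_gq^{-1}\sub U_g\sub H$. This proves~(\ref{conj}).
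\end{proof}

The remaining argument is a shortened form of the reduction in
\cite[Propositions~3.2 and~3.3]{Glo}.\medskip

\begin{proof}[Proof of Theorem~\ref{structure}]
The Lie algebra is zero in type (a), non-zero and abelian in types (b)
and~(c), and simple in types (d) and~(e). Extraordinary groups are not
abelian, and infinite pro-finite groups are not topologically simple. So
the types exclude each other.

Call a group \emph{good} if it has a series as required. Discrete groups
are good, and so are extensions of good groups by good groups. In
particular, a group with a good open subnormal subgroup is good. We show
by induction on $\dim(G)$ that $G$ is good, and may assume that
$\cg:=L(G)\neq\{0\}$.

Suppose that some closed subnormal subgroup $S$ is neither open nor
discrete. Take a subnormal chain from $G$ down to $S$ and replace its
terms by their closures. Let $N$ be the first term which is not open, and
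$H$ the term before it. Then $N$ and $H/N$ have smaller dimension
than~$G$, so $H$ and $G$ are good. We may therefore assume that $G$ is
nearly simple. Then $K:=\ker\Ad$ is open or discrete.

\emph{Case} 1: \emph{$K$ is open.} Then $K$ is nearly simple with trivial
adjoint representation. Either $K$ is extraordinary, or it has an open
subnormal subgroup $S$ with discrete commutator group~$S'$. In the latter
case the abelian Lie group $S/S'$ has an open subgroup isomorphic to
$\Z_p^{\dim(G)}$, so $S$ is good. Either way, $G$ is good.

\emph{Case} 2: \emph{$K$ is discrete.} Then the centre $L(K)$ of $\cg$ is
zero. Let $\ca\neq\{0\}$ be an ideal of $\cg$ which is invariant under an
open normal subgroup $H$ of~$G$. The kernel of the action of $H$ on $\ca$
is closed and subnormal in $G$, and its Lie algebra is the centralizer
$\cc(\ca)\neq\cg$. Near simplicity gives $\cc(\ca)=\{0\}$.

If $\rad(\cg)$ were non-zero, the last non-zero term of its derived series
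would contradict this. So $\cg$ is semisimple. The kernel of the
permutation action of $G$ on the simple ideals is closed and of finite
index, hence open. Thus a simple ideal has zero centralizer, and $\cg$ is
simple. By \ref{lie} and~\ref{ss}, $\Ad$ identifies $G/K$ with an open
subgroup of $\Aut(\cg)$. This group is of type~(d) if it is compact.
Otherwise it has an open normal subgroup of type~(e), by
Proposition~\ref{simple}. So $G$ is good.

Finally, let $G$ be $\sigma$-compact. The class of elementary groups is
closed under extensions, closed subgroups and Hausdorff quotients
\cite[Theorem~3.18]{We1}. So $G$ is elementary if and only if all $Q_j$
are. A group $Q_j$ of one of the types (a)--(d) is compact or has an
abelian Lie algebra, and thus satisfies condition~(b) of
Theorem~\ref{main}. A group of type~(e) is a non-compact closed subgroup
of $\Aut(\cs)$, and thus violates it.
\end{proof}

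\end{document}
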